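\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gg}{\mathsf{G}}
\newcommand{\Tg}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\PU}{\mathsf{PU}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\mc}{\mathcal}
\newcommand{\fr}{\mathfrak}
\newcommand{\om}{\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

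\begin{document}

\title{Classification of compact singular Bochner--K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the compact klt complex spaces whose regular locus carries a Bochner-flat K\"ahler metric, with no assumption on the scalar curvature or on the behaviour of the metric at the singularities. They are quotients of $\C^n$ or of the product of a ball with a weighted projective space. For flat metrics, and for metrics modelled on weighted projective spaces, the result holds with arbitrary normal singularities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

A K\"ahler metric in complex dimension $n\geq 2$ is \textsf{Bochner-flat} if the totally trace-free part of its curvature tensor vanishes. This paper determines the compact complex spaces which carry such a metric outside their singularities. For manifolds the answer is the theorem of Kamishima and Bryant \cite{Kam, Bry}: the universal covering is $\C^n$ or a product $\B^q\times\PP^{n-q}$ of a ball and a projective space, and the scalar curvature is constant. There are more singular examples, since Bryant found a Bochner-flat orbifold metric on every weighted projective space.

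By a \textsf{pair} $(X,\Delta)$ we mean a connected normal complex space $X$ of dimension $n\geq 2$ with a divisor $\Delta=\sum(1-1/k_i)\Delta_i$, where the $k_i\geq 2$ are integers. The main case is $\Delta=0$. We fix an analytic subset $Z\subset X$ of codimension at least two which contains the singular points of $X$ and of $\Supp\Delta$. Then $M:=X\setminus Z$ is an orbifold with isotropy group $\Z/k_i$ along $\Delta_i$, and metrics on $M$ are orbifold metrics. Our only hypothesis on the singularities is topological:
\begin{itemize}
\item[(F)] The \textsf{regional fundamental group} of every $x\in X$, that is, the orbifold fundamental group of $U\cap M$ for a small conic neighbourhood $U$ of $x$, is finite.
\end{itemize}
Condition (F) does not depend on $Z$. By a theorem of Braun \cite{Bra} it holds for algebraic klt pairs. It holds for klt complex spaces by the analytic version of that theorem, see \cite[Remark 6.10]{CGGN}.

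For $p+q=n$ and coprime positive integers $w=(w_0,\dots,w_p)$, let $\PP(w)$ be the weighted projective orbifold. The equation
\begin{equation}\label{ellpot}
\sum_{j=0}^{p}e^{-w_j\phi}|v_j|^2=1-|u|^2\,,\qquad u\in\B^q,\quad v\in\C^{p+1}\setminus\{0\}\,,
\end{equation}
has a unique real solution $\phi$, and $i\partial\bar\partial\phi$ descends to a Bochner-flat K\"ahler metric $\om_{q,w}$ on $\B^q\times\PP(w)$. Our main result is the following.

\begin{theorem}\label{THM1}
Let $(X,\Delta)$ be a compact pair satisfying {\rm(F)}, and let $\om$ be a Bochner-flat K\"ahler metric on $M$. Then $(X,\Delta)$ is an orbifold and $\om$ extends to an orbifold metric on it. After rescaling $\om$, this orbifold is the quotient of one of the following spaces by a discrete cocompact group of holomorphic isometries:\\
{\rm(1)} The flat space $\C^n$.\\
{\rm(2)} The space $(\B^q\times\PP(w),\om_{q,w})$, where $0\leq q\leq n$.\\
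Conversely, each of these spaces has compact quotients.
\end{theorem}

\begin{corol}\label{COR}
Let $X$ be a compact klt complex space of dimension $n\geq2$ with a Bochner-flat K\"ahler metric on $X_{\rm reg}$. Then $X$ has a finite quasi-\'etale cover which is a complex torus, or a holomorphic fibre bundle with fibre $\PP(w)$ over a smooth compact ball quotient. The fibre or the base may be a point. In the second case the scalar curvature is constant if and only if all $w_j=1$. If $X_{\rm reg}$ is simply connected, then $X$ is a weighted projective space.
\end{corol}

Condition (F) cannot be replaced by log canonicity, see Example \ref{cone}. For some of the models, however, it is automatic. Note that \eqref{ellpot} defines local metrics $\om_{q,w}$ for arbitrary positive real weights.

\begin{theorem}\label{THM2}
Let $X$ be any connected compact normal complex space of dimension $n\geq 2$, and let $\om$ be a K\"ahler metric on $X\setminus Z$ which is flat, or locally holomorphically isometric to some $\om_{0,w}$ with positive real weights. Then {\rm(F)} holds, and $X$ is a finite quotient of a complex torus or of a weighted projective space, respectively. In particular, this applies to metrics of constant holomorphic sectional curvature $\geq 0$.
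\end{theorem}

The closest earlier result is due to Iwai \cite{Iw}. He proved that a compact klt K\"ahler variety whose regular locus has a Bochner-flat K\"ahler metric \emph{of constant scalar curvature} has a smooth quasi-\'etale cover, uniformized by one of the Kamishima--Bryant spaces. Theorem \ref{THM1} removes the restriction on the scalar curvature, which excludes the weighted metrics. It also allows a boundary divisor and does not assume that $X$ is K\"ahler. Theorem \ref{THM2} removes the klt hypothesis from Iwai's result on constant holomorphic sectional curvature when this curvature is nonnegative. The model metrics are not new. They come from Bryant's local classification \cite{Bry}, and those on weighted projective spaces were studied further by David and Gauduchon \cite{DG}.

Our approach adapts the method by which Chrysikos and Gregorovi\v{c} \cite{CG} classified quaternionic skew-Hermitian symmetric spaces. One lifts the geometry to a flat parabolic contact structure with a transversal symmetry, as in the construction of Cahen and Schwachh\"ofer \cite{CS}. The hypothesis is turned into a condition on the generator of this symmetry, which is then tested on normal forms. For K\"ahler metrics the lift is a spherical CR structure and goes back to Webster \cite{Web}; see also \cite{Kam, DG, KSS}. In \cite{CG} the condition on the generator is a matrix equation. Here it is an inequality, which comes from the completeness of holomorphic vector fields on $X$. This inequality forces the metric to extend. Without compactness the extension fails, even across a smooth point (Example \ref{blowup}). The use of local coverings to remove monodromy at klt points is familiar from \cite{GKP}.

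The paper is arranged as follows. Section \ref{structure} contains preliminaries and describes the contact lift. In Section \ref{semipos} we prove the inequality for the generator, and in Section \ref{extension} we deduce the extension of the metric. Theorem \ref{THM1} and Corollary \ref{COR} are proved in Section \ref{classif}, and Theorem \ref{THM2} in Section \ref{arbitrary}.

\section{The structure of Bochner-flat K\"ahler metrics}\label{structure}

\subsection{Generalities on normal spaces}\label{generalities}
Since $X$ is normal, holomorphic functions extend across $Z$. A holomorphic vector field on the orbifold $M$ is a derivation of $\mc O_M$, so it extends to a derivation of $\mc O_X$. Such a derivation has a local flow, and this flow is complete if $X$ is compact \cite{Kaup}.

By the local conic structure of analytic sets, each $x\in X$ has a basis of connected neighbourhoods $U$ whose inclusions induce isomorphisms of the orbifold fundamental groups of $U\cap M$. Suppose that this group is finite. By the Grauert--Remmert extension theorem, the universal orbifold covering $M'\to U\cap M$ extends to a finite Galois covering $U'\to U$ with $U'$ normal. There is a single point $x'$ over $x$, the set $U'\setminus M'$ has codimension at least two, and $M'$ stays simply connected when $U$ is shrunk within the basis. We call $(U',x')$ the \textsf{local covering} at $x$.

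The next statement is a form of a lemma of Zariski, cf.\ \cite{Lip}.

\begin{lem}\label{zariski}
Let $U$ be a normal space of dimension $n$, let $Z\subset U$ be analytic of codimension at least two, and let $f\colon U\setminus Z\to\C^n$ be a local biholomorphism. Then $U$ is smooth and $f$ extends to a local biholomorphism on $U$.
\end{lem}

\begin{proof}
The map $f$ and the vector fields $\eta_j$ defined by $\eta_j(f_k)=\delta_{jk}$ extend to $U$. For $x\in U$, the holomorphic map $\Phi(t)=\exp(\sum t_j\eta_j)(x)$ satisfies $f(\Phi(t))=f(x)+t$. Hence it embeds $(\C^n,0)$ into the germ $(U,x)$. This germ is reduced and irreducible of dimension $n$, so $\Phi$ is an isomorphism of germs.
\end{proof}

\subsection{The contact lift}
Let $W=\C^{n+2}$ carry a Hermitian form $\ip{\cdot}{\cdot}$ of signature $(n+1,1)$, and let $S\subset\PP W$ be the sphere of null lines. Its group of CR automorphisms is $\Gg=\PU(W)$. For a self-adjoint endomorphism $A$ of $W$ put
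\[
S_A:=\{[z]\in S:\ip{Az}{z}>0\}\,,\qquad \Tg:=\{e^{icA}:c\in\R\}\subset\Gg\,,
\]
and let $\Gg_A\subset\Gg$ be the centralizer of $A$. These objects do not change when a real scalar is added to $A$.

\begin{defi}\label{chart}
An \textsf{$A$-chart} of a K\"ahler manifold consists of an open set $V$, a holomorphic map $z\colon V\to W$ and a K\"ahler potential $\phi$ on $V$, with the following properties:
\begin{itemize}
\item[(C1)] The \textsf{null lift} $\hat z:=e^{-\phi A/2}z$ satisfies $\ip{\hat z}{\hat z}=0$ and $\ip{A\hat z}{\hat z}>0$.
\item[(C2)] The vectors $z,Az,\partial_1z,\dots,\partial_nz$ form a basis of $W$ at each point.
\end{itemize}
On an orbifold, $A$-charts are taken on the local uniformizations.
\end{defi}

The following proposition puts the correspondence of \cite{Web, CS} in the form that we need.

\begin{prop}\label{lift}
Let $(M,\om)$ be a connected K\"ahler orbifold of dimension $n\geq2$.
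\begin{itemize}
\item[{\rm(1)}] The metric is Bochner-flat if and only if $M$ is covered by $A$-charts for some $A$. This $A$, the \textsf{generator} of $\om$, is unique up to conjugation and addition of a real scalar. Any solution $(z,\phi)$ of {\rm(C1)} and {\rm(C2)} defines a real-analytic Bochner-flat K\"ahler metric $i\partial\bar\partial\phi$.
\item[{\rm(2)}] Two $A$-charts are locally related by
\begin{equation}\label{trans}
z'=e^{\sigma+\tau A}gz\,,\qquad \phi'=\phi+2\re\tau\,,
\end{equation}
where $\sigma,\tau$ are holomorphic functions and $g\in\U(W)$ is constant and commutes with $A$. The class of $g$ in $\Gg_A/\Tg$ is uniquely determined.
\item[{\rm(3)}] If $M$ is simply connected, it has a \textsf{reduced atlas}, that is, an atlas of $A$-charts related by \eqref{trans} with $g=1$.
\end{itemize}
\end{prop}

\begin{proof}
To a local potential $\phi$ we associate the strictly pseudoconvex hypersurface
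\[
\Sigma=\{(m,t)\in V\times\C:2\re t+\phi(m)=0\}\,.
\]
Its Chern--Moser tensor is the Bochner tensor of $\om$ \cite{Web}. Thus $\om$ is Bochner-flat if and only if there are local CR equivalences $F\colon\Sigma\to S$, and two of these differ by an element of $\Gg$ \cite{CM}. In particular, the translations $t\mapsto t+ic$ correspond under $F$ to a one-parameter group $e^{icA}$. The CR map $e^{-tA}F(m,t)$ does not depend on $\im t$, so it is holomorphic in $m$. Hence
\begin{equation}\label{Fmap}
F(m,t)=[e^{tA}z(m)]
\end{equation}
for a holomorphic map $z$. A map of this form is a local CR equivalence onto $S$ exactly when $\hat z$ is null and (C2) holds. In that case $\ip{e^{tA}z}{e^{tA}z}$ and $2\re t+\phi$ are two defining functions of $\Sigma$, with ratio $\ip{A\hat z}{\hat z}$ along $\Sigma$. The first has positive Levi form. Therefore the inequality in (C1) is equivalent to the strict plurisubharmonicity of $\phi$. Analyticity of $\phi$ follows from the implicit function theorem.

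Two potentials differ by $2\re\tau$, where $\tau$ is holomorphic and unique up to an imaginary constant. The map $(m,t)\mapsto(m,t-\tau(m))$ identifies the two hypersurfaces, and then the two maps \eqref{Fmap} differ by a unique element of $\Gg$. This element conjugates the generators, so by connectedness one $A$ serves for all of $M$. We also obtain \eqref{trans}, and a different choice of $\tau$ multiplies $g$ by an element of $\Tg$. This proves (1) and (2).

By (2), the germs of $A$-charts modulo the changes \eqref{trans} with $g=1$ form a principal covering of $M$ with the discrete group $\Gg_A/\Tg$. A section of this covering gives (3).
\end{proof}

For an endomorphism $B$ commuting with $A$, condition (C2) allows us to define a holomorphic vector field $\xi_B$ in each chart by
\begin{equation}\label{xiB}
dz(\xi_B)\equiv Bz \mod \C z+\C Az\,.
\end{equation}
It is linear in $B$, and $\xi_A=0$. By \eqref{trans}, the field $\xi_B$ is globally defined if $B$ is a polynomial in $A$. With respect to a reduced atlas it is globally defined for every such $B$.

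\begin{lem}\label{traj}
Let $B\in\R[A]$, let $\gamma\colon\R\to M\setminus\Supp\Delta$ satisfy $\gamma'=\xi_B$, and let $z^0$ be a null lift at $\gamma(0)$. Then there is a smooth function $\psi\colon\R\to\R$ such that, for all $s$, the vector
\[
z^s:=e^{sB-\psi(s)A/2}z^0
\]
is null and satisfies $\ip{Az^s}{z^s}>0$.
\end{lem}

\begin{proof}
Continue the chart along $\gamma$, using transitions with $g=1$. In each chart \eqref{xiB} gives $\frac{d}{ds}z=(B+\alpha(s)+\beta(s)A)z$ along $\gamma$, for some complex functions $\alpha,\beta$. Hence the null lift at $\gamma(s)$ has the stated form up to a nonzero scalar and a factor $e^{icA}$ with $c$ real. Neither factor affects (C1).
\end{proof}

\section{Semipositive generators}\label{semipos}

We call $A$ \textsf{semipositive} if, after addition of a real scalar, it is conjugate to one of the endomorphisms in the next two examples.

\begin{example}[Elliptic type]\label{ell}
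Let $p+q=n$ and write $z=(a,u,v)\in\C\oplus\C^q\oplus\C^{p+1}$, with
\[
\ip zz=-|a|^2+|u|^2+|v|^2\,,\qquad A=\diag(0,0,w_0,\dots,w_p)\,,\qquad w_j>0\,.
\]
Here the second zero stands for a $q\times q$ block. In every $A$-chart $a\neq0$, and we normalize $a=1$. Then (C1) says that $u\in\B^q$, $v\neq0$ and \eqref{ellpot} holds. In a reduced atlas $u$ is globally defined, while $v_j$ changes by the factor $e^{w_j\tau}$. Where $v_j\neq0$ we may normalize $v_j=1$, and by (C2) the remaining components of $(u,v)$ are then local coordinates. Moreover,
\[
S_A=\{|u|^2+|v|^2=1,\ v\neq0\}\cong\B^q\times S^{2p+1}\,.
\]
If the $w_j$ are coprime integers, then $\Tg$ is a circle and $S_A/\Tg=\B^q\times\PP(w)$, with the metric $\om_{q,w}$.
\end{example}

\begin{example}[Parabolic type]\label{par}
Write $z=(a,b,y)\in\C\oplus\C\oplus\C^n$, with
\[
\ip zz=-2\re(a\bar b)+|y|^2\,,\qquad A(a,b,y)=(-b,0,w_1y_1,\dots,w_ny_n)\,,\qquad w_j\geq0\,.
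\]
The nilpotent part $N$ of $A$ satisfies $\ip{Nz}{z}=|b|^2$. In every $A$-chart $b\neq0$, and there is a unique choice of $e^\sigma$ and $\tau$ in \eqref{trans}, with $g=1$, which gives $a=0$ and $b=1$. Then $y$ is a coordinate system and (C1) reads
\begin{equation}\label{parpot}
\phi=\sum_{j=1}^n e^{-w_j\phi}|y_j|^2\,.
\end{equation}
This equation defines a Bochner-flat K\"ahler metric on the whole of $\C^n$, which is flat for $w=0$. A reduced atlas therefore gives a global holomorphic local isometry to this space.
\end{example}

These two families correspond to the bounded momentum cells of \cite{Bry}, where they are singled out by metric completeness. We have no such assumption, and use instead the completeness of the fields $\xi_B$. Condition (F) is not needed for this step.

\begin{theorem}\label{positivity}
If $(X,\Delta)$ is a compact pair, then the generator of any Bochner-flat K\"ahler metric on $M$ is semipositive.
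\end{theorem}

\begin{proof}
We first recall the normal forms of $A$. The generalized eigenspaces for $\lambda$ and $\mu$ are orthogonal unless $\lambda=\bar\mu$, and isotropic subspaces have dimension at most one. Hence $W$ is the orthogonal sum of positive definite eigenspaces of $A$ and one further summand $W_0$, on which one of the following holds:
\begin{itemize}
\item[(i)] $\dim W_0=2$ and $A$ has non-real eigenvalues $\lambda,\bar\lambda$.
\item[(ii)] $W_0$ is the generalized eigenspace of a real eigenvalue, which we normalize to be $0$. Then $A|_{W_0}=N$ with $N^3=0$.
\end{itemize}
In (ii), the form $\ip{N^2z}{z}=\ip{Nz}{Nz}$ is positive semidefinite. Indeed, if $N^2\neq0$, then its image is a null line orthogonal to the image of $N$. If $N^2=0$ and $N\neq0$, then $N$ has rank one, so the form $\ip{Nz}{z}$ is semidefinite.

For $B\in\R[A]$ the field $\xi_B$ extends to a complete vector field on $X$. The points whose real trajectory meets $Z\cup\Supp\Delta$ lie in the image of $\R\times(Z\cup\Supp\Delta)$ under the flow, and this image has measure zero. So Lemma \ref{traj} applies at almost every point. We may thus assume that its initial vector $z=z^0$ has a nonzero component in each definite eigenspace, and that the forms $\ip{Nz}{z}$ and $\ip{N^2z}{z}$ do not vanish at $z$ unless they are identically zero. Let $z_0$ be the component of $z$ in $W_0$.

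\smallskip
\noindent{\bf Claim 1:} {\it In case {\rm(ii)} we have $N^2=0$.}\\
{\it Proof.} Otherwise take $B=N^2$, extended by zero on $W_0^\perp$. Since $W_0^\perp$ is positive definite,
\[
0=\ip{z^s}{z^s}\geq\ip{z_0}{z_0}-\psi(s)\ip{Nz_0}{z_0}+\big(\tfrac12\psi(s)^2+2s\big)\ip{N^2z_0}{z_0}\,.
\]
For large $s$ the right-hand side is positive whatever the value of $\psi(s)$, a contradiction. \hfill$\square$

\smallskip
\noindent{\bf Claim 2:} {\it If $w$ is an eigenvalue of $A$ on $W_0^\perp$, then $e^{wt}\ip{e^{-tA}z_0}{z_0}\to-\infty$ as $t\to+\infty$.}\\
{\it Proof.} Let $B$ be the orthogonal projection onto the $w$-eigenspace. Put $z'=z-Bz$ and $f(t)=\ip{e^{-t(A-w)}z'}{z'}$. The two conclusions of Lemma \ref{traj} become
\[
f(\psi(s))=-e^{2s}\ip{Bz}{Bz}\,,\qquad f'(\psi(s))=-e^{w\psi(s)}\ip{Az^s}{z^s}<0\,.
\]
Hence $\psi$ is increasing and $f(\psi(s))\to-\infty$, which forces $\psi(s)\to+\infty$. So $f(t)\to-\infty$ as $t\to+\infty$. The claim follows, since the other definite eigenspaces contribute nonnegative terms to $f$. \hfill$\square$

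\smallskip
In case (i) we have $W_0^\perp\neq0$, and $\ip{e^{-tA}z_0}{z_0}=\re(ce^{-t\lambda})$ for some $c\in\C$. This function has arbitrarily large zeros, which contradicts Claim 2. So we are in case (ii), with $N^2=0$.

If $W_0=W$, then $S_A\neq\emptyset$ shows that $\ip{Nz}{z}$ is nonzero and positive semidefinite. Otherwise, Claim 2 says that
\[
e^{wt}\big(\ip{z_0}{z_0}-t\ip{Nz_0}{z_0}\big)\to-\infty
\]
for each eigenvalue $w$ on $W_0^\perp$. As $w\neq0$, this gives $w>0$ and $\ip{Nz_0}{z_0}\geq0$. Consequently $A$ is as in Example \ref{ell} if $N=0$, and as in Example \ref{par} if $N\neq0$.
\end{proof}

\section{Extension across the singular set}\label{extension}

The result of this section is local.

\begin{theorem}\label{extend}
Let $(X,\Delta)$ be a pair satisfying {\rm(F)}, and let $\om$ be a Bochner-flat K\"ahler metric on $M$ with semipositive generator. Then $(X,\Delta)$ is an orbifold and $\om$ extends to an orbifold K\"ahler metric on it.
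\end{theorem}

\begin{proof}
Let $(U',x')$ be the local covering at $x\in X$, and choose a reduced atlas on $M'$. It is enough to show that $M'$ is a manifold, that $U'$ is smooth, and that the metric extends to $U'$. The extension is then invariant under the Galois group, so $U'\to U$ is the required uniformization.

In the parabolic case, Example \ref{par} gives a local isometry $y\colon M'\to\C^n$. The isotropy groups of $M'$ act effectively and preserve $y$, so they are trivial. By Lemma \ref{zariski}, $U'$ is smooth and $y$ extends to a local biholomorphism. The pull-back of the metric \eqref{parpot} is the extension.

In the elliptic case, the equation $v_j=0$ defines a hypersurface in $M'$, possibly empty. Its closure $D_j\subset U'$ is analytic by the Remmert--Stein theorem.

\smallskip
\noindent{\bf Claim:} {\it At least one of $D_0,\dots,D_p$ does not contain $x'$.}\\
{\it Proof.} Suppose that all of them contain $x'$. Let $\xi_j$ be the field \eqref{xiB} defined by the projection of $W$ onto the $v_j$-axis. These fields extend to derivations of the local ring $(\mc O,\fr m)$ of $U'$ at $x'$, and
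\begin{equation}\label{relation}
\sum_j w_j\xi_j=\xi_A=0\,.
\end{equation}
Fix $j$ and a branch of $D_j$ at $x'$, with prime ideal $\fr p\subset\mc O$. Near a general point of this branch some other component $v_i$ is nonzero. After the normalization $v_i=1$, the function $v_j$ is a coordinate on the uniformization and $\xi_j=v_j\,\partial/\partial v_j$. Therefore, for every $h\in\mc O$ and $\nu\geq 1$, the function
\[
\xi_j(\xi_j-1)\cdots(\xi_j-\nu+1)\,h
\]
is divisible by $v_j^\nu$ there. For $\nu=1$ we get $\xi_j\mc O\subset\fr p\subset\fr m$, so $\xi_j$ preserves all powers of $\fr m$. In general this function lies in the symbolic power $\fr p^{(\lceil\nu/k\rceil)}$, where $k$ is the order of the isotropy group along the branch.

The completion of the normal ring $\mc O$ is a domain. By Chevalley's lemma \cite[Ch.~VIII, \S5]{ZS}, each power $\fr m^l$ therefore contains a symbolic power of $\fr p$. It follows that $\xi_j$ acts on the finite-dimensional space $\mc O/\fr m^l$ diagonalizably, with nonnegative integer eigenvalues. Now take the trace of \eqref{relation} on this space. Since all $w_j$ are positive, all these eigenvalues vanish. Thus $\xi_j\mc O\subset\fr m^l$ for every $l$, that is, $\xi_j=0$. This contradicts the formula $\xi_j=v_j\,\partial/\partial v_j$. \hfill$\square$

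\smallskip
After shrinking $U$ we may assume that some $v_j$ has no zeros on $M'$. The charts normalized by $v_j=1$ differ by $e^{\tau A}$ with $\tau$ locally constant. As $M'$ is simply connected, they can be glued to a single map
\[
f=\big(u,(v_i)_{i\neq j}\big)\colon M'\to\B^q\times\C^p\,.
\]
It is a local isometry for the smooth metric given by \eqref{ellpot} with $v_j=1$. As before, $M'$ is a manifold, $U'$ is smooth, and $f$ extends to a local biholomorphism $U'\to\C^n$. Being open, the extension still takes values in $\B^q\times\C^p$. So the metric extends.
\end{proof}

Semipositivity cannot be omitted from Theorem \ref{extend}.

\begin{example}\label{blowup}
In the notation of Example \ref{ell}, take $q=0$ and the weights $(1,\dots,1,-1)$. For $z=(1,y,1)$ with $y\in\C^n$, condition (C1) reads $e^{-\phi}|y|^2+e^{\phi}=1$ and $e^\phi<\frac12$. Hence
\[
\phi=\log\Big(\tfrac12-\tfrac12\sqrt{1-4|y|^2}\Big)
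\]
is the potential of a Bochner-flat K\"ahler metric on $\{0<|y|<\frac12\}$. Since $\phi-\log|y|^2$ is smooth, the metric does not extend across the origin.
\end{example}

\section{Classification in the klt case}\label{classif}

\begin{proof}[Proof of Theorem \ref{THM1}]
By Theorems \ref{positivity} and \ref{extend}, the pair $(X,\Delta)$ is a compact Bochner-flat K\"ahler orbifold with semipositive generator $A$. Its universal orbifold covering $\widetilde X$ is complete and has a reduced atlas. We use the fact that a local isometry from a complete Riemannian manifold to a connected one is a covering.

In the parabolic case, $y\colon\widetilde X\to\C^n$ is a local isometry for the metric \eqref{parpot}. So $\widetilde X$ is a manifold and $y$ is an isometry. By \eqref{trans}, the positive function
\[
\frac{\ip{N\hat z}{\hat z}}{\ip{A\hat z}{\hat z}}=\Big(1+\sum_jw_je^{-w_j\phi}|y_j|^2\Big)^{-1}
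\]
descends to $X$, and hence is bounded away from zero. On the $y_j$-axis it equals $(1+w_j\phi)^{-1}$, and $\phi$ is unbounded there. Thus all $w_j$ vanish and we obtain case (1).

In the elliptic case with $p=0$, the map $u\colon\widetilde X\to\B^n$ is an isometry for the same reason. Suppose now that $p\geq1$. Write $\Tg=\R/\Lambda$. For a transition of the reduced atlas, the function $\tau$ is unique modulo $i\Lambda$. Therefore the quotients $\Sigma/\Lambda$ of the hypersurfaces in the proof of Proposition \ref{lift} glue to a principal $\Tg$-bundle $\widehat X\to\widetilde X$. The maps \eqref{Fmap} glue to a $\Tg$-equivariant local diffeomorphism
\[
F\colon\widehat X\to S_A\,.
\]
In particular, $\widehat X$ is a manifold.

Give $S_A$ the $\Tg$-invariant metric in which the generator of $\Tg$ is a unit field orthogonal to the contact distribution, and the projections to the local leaf spaces are Riemannian submersions. Its pull-back to $\widehat X$ is an invariant metric on a principal bundle over a complete base, so it is complete. Since $S_A\cong\B^q\times S^{2p+1}$ is simply connected, $F$ is a diffeomorphism. Consequently $\Tg$ acts properly on $S_A$. Its orbits are relatively compact, so $\Tg$ is compact and the $w_j$ are commensurable. After rescaling they are coprime integers, and
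\[
\widetilde X=S_A/\Tg=\B^q\times\PP(w)\,.
\]
This is case (2).

For the converse, $\C^n$ has compact quotients, and $\PP(w)$ is compact. For $q\geq1$, any cocompact lattice of $\SU(q,1)$ acts on $\B^q\times\PP(w)$ through $\Gg_A$, properly discontinuously and cocompactly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
Let $\Gamma$ be the group in Theorem \ref{THM1}. Since $\Delta=0$, it is the fundamental group of $X_{\rm reg}$, and its subgroups of finite index define quasi-\'etale covers of $X$. In case (1), Bieberbach's theorem gives a torus.

In case (2), Proposition \ref{lift}\,(2) shows that $\Gamma$ lies in the linear group $\Gg_A/\Tg$. This group acts on the factor $\B^q$ with compact stabilizers. By Selberg's lemma, $\Gamma$ has a torsion-free subgroup $\Gamma'$ of finite index. Then $\Gamma'$ acts freely, properly and cocompactly on $\B^q$, and
\[
\Gamma'\backslash(\B^q\times\PP(w))\to\Gamma'\backslash\B^q
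\]
is the required bundle. If $\Gamma$ is trivial, compactness forces $q=0$, and $X=\PP(w)$.

If all $w_j=1$, then \eqref{ellpot} gives $\phi=\log|v|^2-\log(1-|u|^2)$, the potential of a locally symmetric product metric. Conversely, a Bochner-flat K\"ahler metric of constant scalar curvature is locally symmetric \cite{MT}. A complete simply connected locally symmetric orbifold is a manifold, so all $w_j=1$.
\end{proof}

\section{Arbitrary normal singularities}\label{arbitrary}

From now on $\Delta=0$. It remains to discuss the following point.

\smallskip
{\bf Question:} {\it To what extent is condition {\rm(F)} needed in Theorem \ref{THM1}?}

\smallskip
It cannot be dropped in general. The Baily--Borel compactification of a noncompact smooth ball quotient of finite volume is a counterexample. So is the following space, whose generator is of parabolic type.

\begin{example}\label{cone}
Let $L$ be an ample line bundle on an abelian variety of dimension $n-1$. Choose a Hermitian metric on $L$ whose curvature $\om_0$ is translation invariant, so that locally $\om_0=i\partial\bar\partial|u|^2$ and $\|v\|^2=e^{-|u|^2}|v|^2$. Define $\psi\geq0$ on the total space of $L$ by $\psi e^\psi=\|v\|^2$. Then $\phi=|u|^2+\psi$ solves \eqref{parpot} with $w=(0,\dots,0,1)$. Hence $\om_0+i\partial\bar\partial\psi$ is a Bochner-flat K\"ahler metric on the total space. This space is the complement of the vertex in the projective cone over the abelian variety. The vertex is log canonical and is not a quotient singularity.
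\end{example}

We do not classify the log canonical case here. We prove instead that (F) is automatic for the metrics in Theorem \ref{THM2}. The argument is of Hartogs type, in the spirit of the extension theorems for locally biholomorphic maps in \cite{Iva}. It starts from a standard maximum principle.

\begin{lem}\label{hull}
Let $U$ be a neighbourhood of $x\in X$. There are a neighbourhood $U_1\subset U$ of $x$ and a compact set $K\subset U\setminus Z$ such that
\[
\sup_{U_1\setminus Z}\Psi\leq\max_K\Psi
\]
for every continuous plurisubharmonic function $\Psi$ on $U\setminus Z$. In particular, if $X$ is compact, then every continuous plurisubharmonic function on $M$ is constant.
\end{lem}

\begin{proof}
By local parametrization, a smaller neighbourhood of $x$ has a finite open map $\pi$ onto a product $P\times B$ of a polydisc in $\C^{n-2}$ and a ball in $\C^2$. We may arrange that $\pi(Z)$ is finite over $P$ and lies in $P\times B_1$, where $B_1\Subset B$ is a ball. Choose a polydisc $P_1\Subset P$ with $\pi(x)\in P_1\times B_1$, and put
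\[
U_1=\pi^{-1}(P_1\times B_1)\,,\qquad K=\pi^{-1}(\overline{P_1}\times\partial B_1)\,.
\]
If $m\in U_1$ and $\pi(m)\notin\pi(Z)$, then a general line through $\pi(m)$ parallel to $\C^2$ misses $\pi(Z)$. Its preimage in $U_1$ is a curve in $M$ with boundary in $K$, so $\Psi(m)\leq\max_K\Psi$. Such points $m$ are dense. If $X$ is compact, it follows that a continuous plurisubharmonic function on $M$ attains its maximum, and is therefore constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM2}]
In the flat case put $Y=\C^n$. By an \textsf{inverse germ} we mean the germ, at a point $\zeta\in Y$, of the inverse $H$ of a holomorphic local isometry $M\to\C^n$.

In the other case let $Y$ be the unit sphere in $\C^{n+1}$, and write $w$ also for $\diag(w_0,\dots,w_n)$. Given a chart as in Example \ref{ell} with $q=0$, define $H$ by $H(e^{tw}v(m))=m$. This is possible locally by (C2). An inverse germ is now the germ of such an $H$ at a point $\zeta=e^{tw}v(m)$ with $2\re t=-\phi(m)$. Note that $\zeta\in Y$ by \eqref{ellpot}.

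In both cases, two inverse germs with the same value in $M$ differ by a unitary affine transformation.

\smallskip
\noindent{\bf Claim 1:} {\it There is $r>0$ such that every inverse germ at $\zeta$ extends to a holomorphic map $B(\zeta,r)\to X$.}\\
{\it Proof.} Let $x\in X$, and let $h$ be a closed embedding of a neighbourhood $U$ of $x$ into a unit ball, with $h(x)=0$. For $m\in U\setminus Z$ choose an inverse germ with $H(\zeta)=m$, and put
\[
\Psi_k(m)=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,\big|\partial^\alpha(h\circ H)(\zeta)\big|^2\,.
\]
This is the squared norm of the $k$-th derivative, so it does not depend on the choice of $H$. In the flat case $\Psi_k$ is locally a sum of squared norms of holomorphic maps. In the other case $H$ is invariant under $e^{tw}$, and hence in a chart
\[
\big|\partial^\alpha(h\circ H)(\zeta)\big|^2=e^{(\alpha\cdot w)\phi(m)}\,\big|\partial^\alpha(h\circ H)(v(m))\big|^2\,.
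\]
Since $\phi$ is plurisubharmonic and $\alpha\cdot w\geq0$, the function $\Psi_k$ is plurisubharmonic in both cases.

Take $U_1$ and $K$ from Lemma \ref{hull}, with $|h|<\frac12$ on $U_1$. The Cauchy estimates give a constant $C$ such that $\Psi_k\leq(k!)^2C^{2k}$ on $K$ for all $k\geq1$. The same bound then holds on $U_1\setminus Z$. So for $m\in U_1\setminus Z$, the Taylor series of $h\circ H$ at $\zeta$ converges on $B(\zeta,1/(4C))$ and takes values in the unit ball. By the identity theorem it takes values in $h(U)$. The claim follows by covering $X$ with finitely many sets $U_1$. \hfill$\square$

\smallskip
\noindent{\bf Claim 2:} {\it Every inverse germ extends to a holomorphic map $H$ from a neighbourhood of $Y$ to $X$. The germs of $H$ at the points of $Y\setminus H^{-1}(Z)$ are inverse germs.}\\
{\it Proof.} Consider an extension $H\colon B(\zeta,r)\to X$ from Claim 1. In the second case it is invariant under the local flow $e^{tw}$, by the identity theorem. In both cases $H^{-1}(Z)$ therefore meets the connected manifold $Y\cap B(\zeta,r)$ in real codimension at least two, and its complement there is connected and dense. On this complement $H^*\om$ agrees with the model form, since both are real-analytic. So $H$ induces a local isometry from the model there, and its germs are inverse germs.

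Claim 1 now shows that the germ of $H$ at \emph{any} point of $Y\cap B(\zeta,r)$ extends to the ball of radius $r/2$ about that point. Repeating the argument, we continue $H$ along every path in $Y$. As $Y$ is simply connected, the monodromy theorem applies. \hfill$\square$

\smallskip
In the second case, $H|_Y$ is invariant under the closure of $\Tg$ and has real rank $2n$ on an open set. Hence this closure is a circle, and we may take the $w_j$ to be coprime integers. Then $H$ descends to $\PP(w)$. Composing with the standard finite map $\PP^n\to\PP(w)$, we get a holomorphic map $\PP^n\to X$ of generic rank $n$.

In the flat case, let $\Gamma$ be the group of unitary affine maps $g$ with $H\circ g=H$. It is discrete, because $H$ is injective on some open set. The fibres of $H$ over $M$ are the $\Gamma$-orbits. Any two extensions given by Claim 2 which share a value in $M$ have the same image. Since $M$ is connected, it follows that $M=H^{-1}(M)/\Gamma$.

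By Bieberbach's theorem \cite[Ch.~3]{Wolf}, $\Gamma$ acts cocompactly on an invariant real affine subspace of $\C^n$. The squared distance to this subspace is convex and $\Gamma$-invariant, so it descends to a plurisubharmonic function on $M$. By Lemma \ref{hull} it is constant, and the subspace is the whole of $\C^n$. Thus $\Gamma$ contains a lattice of translations, and $H$ descends to a complex torus.

In both cases we have a holomorphic map $\Phi\colon Y'\to X$ of generic rank $n$ from a compact homogeneous manifold. This map is finite. Indeed, suppose that it contracts a connected compact analytic set of positive dimension. The nearby translates of this set are mapped into a Stein open set, so they are contracted too. They fill an open subset of $Y'$, which is impossible.

So $\Phi$ is finite and surjective, and $\Phi^{-1}(Z)$ has codimension at least two. The complement of $\Phi^{-1}(Z)$ in a small ball is then simply connected. On the other hand, the image of its fundamental group has finite index in the corresponding regional fundamental group of $X$. This proves (F). Theorem \ref{THM1} now applies, and by the uniqueness of the generator the model is $\C^n$ or $\PP(w)$, respectively.
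\end{proof}

\end{document}
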